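# Levenshtein's bound for non-overlapping codes without an error term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blackburn, Esfahani, Kreher and Stinson used truncated inclusion–exclusion to obtain the constant $1/e$ for codes with restricted overlaps, and to reprove Levenshtein's constant $1/(2e)$ for non-overlapping codes. We obtain both from one induction and one geometric sum. The argument has no error terms and gives Levenshtein's bound as a strict inequality. A separate short argument shows that both constants are attained asymptotically at all lengths, and not only along a subsequence.

## 1. The theorem and its known proofs

Words are binary unless stated otherwise. A code of length $n$ is *$(t_1,t_2)$-overlap-free* if, for $t_1\le t\le t_2$, no prefix of length $t$ of a codeword is a suffix of a codeword (possibly the same one). It is *non-overlapping* if it is $(1,n-1)$-overlap-free. Its *density* is its size divided by the number of words of length $n$.

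Given $z\ge1$, let $f_m$ be the number of words of length $m$ that avoid $0^z$, the block of $z$ zeros. We use two known constructions.

* For $n\ge z+2$, the **Gilbert–Levenshtein code** $L_z(n)$ [6, 7] consists of the words $0^z1u1$ of length $n$ in which $u$ avoids $0^z$.
* For $z<k\le n/2$, the **zero block code** $B_z(k,n)$ [1] consists of the words of length $n$ that begin with $0^z$ and end with $u1$, where $u$ has length $k-1$ and avoids $0^z$.

The first code is non-overlapping and the second is $(1,k)$-overlap-free. Indeed, every prefix is all zeros or begins with $0^z$, whereas every relevant suffix ends in $1$ and avoids $0^z$. Their sizes are

$$|L_z(n)|=f_{n-z-2},\qquad |B_z(k,n)|=2^{n-k-z}f_{k-1}. \tag{1}$$

Put $S(n)=\max_z|L_z(n)|$ and $b(k)=\max_z 2^{-n}|B_z(k,n)|$. The latter does not depend on $n$. The maximum size $C(k,n)$ of a $(1,k)$-overlap-free code is thus at least $b(k)2^n$ for every $n\ge2k$.

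**Theorem 1.**

**(a)** *For infinitely many $n$,*
$$S(n)>\frac{2^n}{2en}.$$

**(b)** $\displaystyle\limsup_{k\to\infty}k\,b(k)\ge 1/e$.

**(c)** *Let $\ell=2^{z+1}$. As $z\to\infty$, the proportion of words of length $\ell$ that avoid $0^z$ tends to $1/e$. The same holds if words are read cyclically.*

This contains the main asymptotic results of Blackburn, Esfahani, Kreher and Stinson [1]. Part (c) is their Theorem 26 and Corollary 27. From it they deduce part (b), their Theorem 28, and Levenshtein's bound $\limsup nS(n)/2^n\ge1/(2e)$, their Theorem 35. Both constants are now known to be optimal for arbitrary codes, by work of Blackburn [3] and Zakharov [9].

### Previous proofs

Levenshtein [7] proved the asymptotic form of (a) in 1964. The later approaches that I know are these.

* Chee, Kiah, Purkayastha and Wang [5] locate all complex roots of the characteristic polynomial of $f_m$. They derive a Binet-type rounding formula, estimate the dominant root, and pass to a limit.
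* Levy and Yaakobi [8] estimate $f_m$ through the capacity of the run-length constraint and the asymptotics of that capacity.
* The elementary proof in [1] estimates the number of well-separated subsets of a cycle. It then applies inclusion–exclusion, truncates by the Bonferroni inequalities, and compares the result with the series for $1/e$.
* Zakharov [9] obtains the run probability by quoting a Chen–Stein Poisson approximation theorem.

### What is new

Each of these arguments first finds an asymptotic formula for $f_m$. Parts (a) and (b) do not need one. If $\lambda$ is the growth rate of $f_m$, then the crude bound $f_m\ge\lambda^m$ and the equation for $\lambda$ give

$$|L_z(n)|\ge(2-\lambda)\lambda^{n-2}.$$

The exponent $z$ has cancelled exactly, and the constant now comes directly from $(1+1/t)^t<e$. We need no other roots, no leading coefficient, no asymptotic expansion of $\lambda$, and no sieve.

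The bound $f_m\ge\lambda^m$ is standard for generalized Fibonacci numbers (see Bravo and Luca [4]), and Chee et al. [5] already choose the length in terms of $\lambda$. The contribution here is the use of the cancellation to remove the analysis. As far as I know, the resulting inequality (a), with no $o(1)$ term, is also new.

Section 2 is the entire proof of Theorem 1 and relies on no cited result. Sections 3 and 4 are independent supplements. Section 3 covers the explicit bounds of [1], and Section 4 answers the final question of [1].

## 2. Proof of Theorem 1

Let $z\ge2$. For $0\le m<z$ we have $f_m=2^m$. For $m\ge z$, sorting words by the position of their first $1$ gives
$$f_m=f_{m-1}+\dots+f_{m-z}.$$
Choose $\lambda\in(\tfrac32,2)$ with
$$\lambda^{-1}+\dots+\lambda^{-z}=1.$$
This is possible because the left side exceeds $1$ at $3/2$ and is less than $1$ at $2$. The sequence $\lambda^m$ obeys the same recurrence as $f_m$, and its first $z$ terms are no larger. Induction and summing the geometric series give, respectively,

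$$f_m\ge\lambda^m\qquad\text{and}\qquad\lambda^{-z}=2-\lambda. \tag{2}$$

Write $\lambda=2(1-\delta)$ and put $N=\lceil1/\delta\rceil$. By (2), $2\delta<(2/3)^z$, so $z/N\le z\delta\to0$ as $z\to\infty$. We may therefore assume $N\ge 2z+2$.

**(a)** By (1) and (2),

$$|L_z(N)|=f_{N-z-2}\ \ge\ (2-\lambda)\lambda^{N-2}\ =\ 2^{N-1}\,\delta\,(1-\delta)^{N-2}\ >\ \frac{2^{N-1}}{eN}. \tag{3}$$

The last step uses $\delta\ge1/N$ and $(1-\delta)^{N-2}>(1-\delta)^{1/\delta-1}>1/e$. The final inequality here is $(1+1/t)^t<e$ with $t=1/\delta-1$. Since $N\to\infty$ with $z$, part (a) follows.

**(b)** Take $k=N-z-1$. By (1) and (3),
$$b(k)\ge 2^{-(N-1)}f_{N-z-2}>\frac1{eN},$$
and $k/N\to1$.

**(c)** The sequence $2^z\lambda^{m-z}$ also obeys the recurrence, and it is at least $2^m$ for $m<z$. Hence it is an upper bound for $f_m$, and
$$(1-\delta)^{\ell}\le 2^{-\ell}f_\ell\le(1-\delta)^{\ell-z}.$$
Since $\ell=2^{z+1}$, the identity in (2) reads $\ell\delta=(1-\delta)^{-z}$. This tends to $1$ because $z\delta\to0$, so both bounds tend to $1/e$.

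Reading a word cyclically adds $z-1$ possible positions for $0^z$. This changes the proportion by at most $z2^{-z}$, which tends to $0$. ∎

**Example.** For $z=3$ we have $\lambda\approx1.839$ and $N=13$, and (3) says $149>115.9\ldots$.

**Larger alphabets.** The same proof gives Levenshtein's $q$-ary bound. The codewords are $0^zaua'$, where $a,a'$ are nonzero letters and $u$ avoids $0^z$. The sums in the recurrence and in the equation for $\lambda\in(\frac32,q)$ acquire a factor $q-1$. Thus (2) becomes $f_m\ge\lambda^m$ and $(q-1)\lambda^{-z}=q-\lambda$. With $\lambda=q(1-\delta)$ and $N=\lceil1/\delta\rceil$, the code has size
$$(q-1)^2f_{N-z-2}\ge(q-1)q^{N-1}\delta(1-\delta)^{N-2}>\frac{q-1}{qe}\cdot\frac{q^N}{N}.$$

## 3. The explicit bounds

The paper [1] also shows that its codes are within a constant factor of optimal for every $k$. We include short proofs for completeness. The ideas are those of [1, 2], but the upper bound no longer needs a separate treatment of periodic words.

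**Proposition 2** ([1, Theorem 2]). *A $q$-ary $(1,k)$-overlap-free code of length $n\ge2k$ has density at most $1/(2k)$.*

*Proof.* Write $2k$ independent uniform letters around a circle. Call a gap between adjacent letters *marked* if the $k$ letters after it begin some codeword and the $k$ letters before it end some codeword. Each gap is marked with probability at least the density of the code. Two gaps cannot both be marked, since an arc of length at most $k$ between them would be both a prefix and a suffix of codewords. ∎

**Proposition 3** ([1, Theorems 22, 23, 33, 34]). *For $k\ge2$ and $n\ge4$, we have $b(k)>2/(9k)$ and $S(n)>2^n/(9n)$. For powers of two $k,n\ge4$, we have $b(k)>1/(4k)$ and $S(n)>2^n/(8n)$.*

For $n<4$ the bounds on $S(n)$ are below $1$ and so are trivial. For $k=2$ there is equality, $b(k)=1/(4k)$.

*Proof.* Put $\varepsilon=2^{-z-1}$. A word containing $0^z$ begins with $0^z$ or contains $10^z$. For length $m\ge z$, this has probability at most $(m-z+2)\varepsilon$. Hence, for all $m\ge0$,
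$$2^{-m}f_m\ge1-(m+1)\varepsilon,$$
with strict inequality if $z\ge2$.

For $r=k$ or $r=n$, choose $z\ge1$ so that $x=r\varepsilon\in(\frac13,\frac23)$. The inequality $2^{z+1}<3r$ ensures $z<k$ or $z\le n-2$, respectively. By (1),
$$k\,b(k)\ge x(1-x),\qquad\text{respectively}\qquad 2nS(n)/2^n\ge x(1-x),$$
with strict inequality if $z\ge2$. We always have $x(1-x)>2/9$. If $r\ge4$ is a power of two, then $x=1/2$ and $z\ge2$. ∎

## 4. The same constants at all lengths

Theorem 1 concerns a subsequence of lengths. For the Gilbert–Levenshtein code this is unavoidable, because $nS(n)/2^n$ oscillates with $\log_2n$ [8]. (The bound in [5] is stated as a lower limit, but is proved along a subsequence.) The final question of [1] asks for asymptotically better constructions when $n$ is far from a power of two.

We answer it by replacing $0^z$ with a set of markers whose density can be finely adjusted. Blackburn [2] used sets of markers to handle large alphabets. Here the alphabet is fixed.

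**Theorem 4.** *Fix $q\ge2$, and let $N\to\infty$ through all integers.*

1. *There are $q$-ary non-overlapping codes of length $N$ and density at least $(1-o(1))\dfrac{q-1}{qeN}$.*
2. *There are $q$-ary $(1,N)$-overlap-free codes of every length $n\ge2N$ and density at least $(1-o(1))\dfrac1{eN}$.*

*Proof.* Put $z=\lceil\frac23\log_qN\rceil$ and $h=2z+1$. The $q^{z-1}$ words $0^z1u1$ with $|u|=z-1$ form a non-overlapping code of length $h$, by the argument in Section 1. For large $N$ we have $q^{z+2}\le N$, so we can choose $\lfloor q^h/N\rfloor$ of these words. Call them *markers*. Since $q^h/N\to\infty$, their density $\eta$ satisfies $\eta\sim1/N$.

Call a word *good* if it contains no marker and does not end in a nonempty prefix of a marker. Every suffix of a good word is good. Let $g_m$ be the proportion of words of length $m$ that are good. A word that avoids $0^z$ and ends in a nonzero letter is good, so
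$$g_{2h}\ge\frac{q-1}{q}-2hq^{-z}=\frac{q-1}q-o(1).$$

Suppose a word of length $m\ge h$ is not good, but becomes good when its first letter is deleted. Then it is a marker followed by a good word. Hence
$$0\le g_{m-1}-g_m\le\eta\,g_{m-h}\le\eta.$$
For $m\ge2h$ this gives $g_{m-h}\le g_{m-1}+h\eta$, and therefore
$$g_m+h\eta\ge(1-\eta)(g_{m-1}+h\eta).$$
Iterating, and using $h\eta\to0$, we obtain
$$g_N\ge(1-\eta)^Ng_{2h}-h\eta\ge\frac{q-1}{qe}-o(1).$$

For part 1, take all words $wv$ of length $N$ with $w$ a marker and $v$ good. An overlap cannot start inside $w$, because the markers are non-overlapping. It cannot start inside $v$, because $v$ is good. The density is $\eta g_{N-h}\ge\eta g_N$, as required.

For part 2, take all words of length $n$ that end in a good word of length $N$ and begin with $0^jw$, where $w$ is a marker and $0\le j\le N-h$. Every nonempty prefix of such a word ends in $0$, ends in a nonempty prefix of $w$, or contains $w$. So it is not good, whereas every suffix of length at most $N$ is good. The code is therefore $(1,N)$-overlap-free. The number of leading zeros determines $j$, so the density is
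$$\eta\,g_N\sum_{j=0}^{N-h}q^{-j}\ge\frac{1-o(1)}{eN}.\qquad∎$$

Two recent upper bounds show that Theorem 4 is sharp.

* Blackburn [3, Theorem 1] proved that, for fixed $q$, a non-overlapping code of length $n$ has density at most $\big(\frac{q-1}{qe}+O(n^{-1/4})\big)/n$.
* Zakharov [9, Theorem 1.1] proved the following. If $A$ and $B$ are sets of words of length $k$, and no nonempty suffix of a word in $A$ is a prefix of a word in $B$, then the product of their densities is at most $k^k/(k+1)^{k+1}<1/(ek)$. This applies to the $k$-suffixes and $k$-prefixes of a $(1,k)$-overlap-free code of length $n\ge2k$.

**Corollary 5.** *Fix $q\ge2$. The largest $q$-ary non-overlapping code of length $n$ has size*
$$(1+o(1))\,\frac{q-1}{qe}\cdot\frac{q^n}{n}\qquad(n\to\infty).$$
*Uniformly in $n\ge2k$, the largest $q$-ary $(1,k)$-overlap-free code of length $n$ has size*
$$(1+o(1))\,\frac{q^n}{ek}\qquad(k\to\infty).$$
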